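\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.2cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{defn}{\textbf{Definition}}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\gh}{\nabla_{\!\mathrm{hor}}}
\newcommand{\gv}{\nabla_{\!\mathrm{ver}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Small scale quantum ergodicity by commutators]{Small scale quantum ergodicity in negatively curved manifolds by commutators}
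\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's small scale quantum ergodicity theorem in negatively curved manifolds. It uses the Jacobi equation, elliptic regularity, and the basic semiclassical calculus. Exponential mixing, Egorov's theorem, and the trace formula are not needed, and ergodicity of the geodesic flow is a by-product. The main step is a differential inequality for a transport equation with small viscosity.
\end{abstract}

\maketitle

\section{Introduction}

Quantum ergodicity describes the distribution of Laplace eigenfunctions when the geodesic flow is chaotic. Let $(\M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge2$, and let $\Delta\ge0$ be its Laplacian. We write $H(x,\xi)=|\xi|_x^2$ on $T^*\M$ and $X_H$ for its Hamiltonian vector field. On $S^*\M=\{H=1\}$, we denote by $G_t$ the unit speed geodesic flow, by $X=\frac12X_H$ its generator, and by $\mu_1$ the Liouville probability measure.

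Take any orthonormal basis of eigenfunctions (ONBE), $h^2\Delta u_j=E_ju_j$, and set $I_h=\{j:E_j\in[1,1+h]\}$. The quantum variance of a symbol $a$ is
$$V_2(h,a)=h^{n-1}\sum_{j\in I_h}\Big|\la\Op_h(a)u_j,u_j\ra-\mu_1(a)\Big|^2,\quad\text{where }\mu_1(a)=\int_{S^*\M}a\,d\mu_1.$$
If $G_t$ is ergodic and $a$ is fixed, then $V_2(h,a)\to0$ as $h\to0$. This is the theorem of \v Snirel'man, Zelditch, and Colin de Verdi\`ere \cite{Sn,Ze1,CdV}, in the form due to Helffer, Martinez, and Robert \cite{HMR}. When $\M$ is negatively curved, i.e. all its sectional curvatures are negative, Zelditch \cite{Ze2} obtained a logarithmic rate, and Schubert \cite{Sc} later simplified the argument. Han \cite{Han} and, independently, Hezari and Rivi\`ere \cite{HR} allowed the symbol to vary on a scale that shrinks with $h$.

\begin{defn}[Symbol classes]
In a fixed finite atlas, put
$$|a|_m=\max_{|\gamma|+|\nu|\le m}\ \sup_{x,\xi}\ (1+|\xi|_x)^{|\nu|}\,|\partial_x^\gamma\partial_\xi^\nu a(x,\xi)|.$$
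The class $S(\M)$ consists of the $a\in C^\infty(T^*\M)$ with $|a|_m<\infty$ for all $m$. Given $0<\delta(h)\le1$, an $h$-dependent symbol lies in $S_{\delta(h)}(\M)$ if $|a|_m\le C_m\delta(h)^{-m}$ for all $m$.
\end{defn}

Our purpose is to give a simpler proof of the main theorem of \cite{Han}, Theorem 1.5 there.

\begin{thm}[Small scale quantum ergodicity]\label{thm:main}
Let $\M$ be negatively curved and $\delta(h)=|\log h|^{-\alpha}$. Assume either that $\alpha>0$ and $0\le\beta<1$, or that $\alpha=0$ and $\beta=1$. Then every ONBE and every $a\in S_{\delta(h)}(\M)$ satisfy
$$V_2(h,a)=O\left(|\log h|^{-\beta}\right)\quad\text{as }h\to0.$$
\end{thm}

We deduce it from an estimate in which no scale appears.

\begin{thm}[Variance bound]\label{thm:var}
Let $\M$ be negatively curved. There are $\kappa,h_0>0$ and $m\in\N$ such that for $0<s\le1$, $0<h\le h_0$, every ONBE, and every $a\in S(\M)$,
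\begin{equation}\label{eq:var}
V_2(h,a)\le C_s\frac{\|a\|_{H^s(S^*\M)}^2}{|\log h|}+Ch^\kappa|a|_m^2.
\end{equation}
The constants are independent of $a$, $h$, and the ONBE.
\end{thm}

For symbols with shrinking support, the Sobolev norm gives an extra gain.

\begin{cor}\label{cor:loc}
Let $\M$ be negatively curved, $\delta(h)=|\log h|^{-\alpha}$, and $a\in S_{\delta(h)}(\M)$. Suppose that $\mu_1(S^*\M\cap\supp a)=O(\delta(h)^d)$ for some $d>0$. If $0<\alpha<1/d$ and $0\le\beta<1-\alpha d$, or if $\alpha=0$ and $\beta=1$, then
$$V_2(h,a)=O\left(\delta(h)^{2d}|\log h|^{-\beta}\right).$$
\end{cor}

\begin{rmk}
The cases $d=2n-1$ and $d=n$ contain \cite[Theorems 1.6 and 1.7]{Han}, where $\beta<1-2\alpha d$ is required for $\alpha>0$. The wider range is not special to our method. It could also be obtained by combining exponential mixing with the trivial $L^2$ bound on correlations.
\end{rmk}

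\subsection*{Outline and organization}
As in \cite{Ze2,Sc,Han,HR}, we replace the symbol by its average over a time $T\approx|\log h|$. The proofs in \cite{Han,HR} then quote three theorems. We replace each of them by a direct commutator computation.

\begin{enumerate}
\item \textit{Liverani's exponential decay of correlations} \cite{Liv}. This is by far the deepest input, and it serves only to show that time averages converge at the rate $T^{-1/2}$. We obtain that rate from the existence of a second order differential operator $Q$ on $S^*\M$ for which $L=[Q,X]-X^2$ is nonnegative and elliptic. We solve $(\ve L+T^{-1}-X)u=f$ and differentiate $\la f,u\ra$ in $\ve$. Stable and unstable bundles play no role.
\item \textit{Egorov's theorem up to the Ehrenfest time.} A symbol differs from its time average by a derivative along the flow. Such a derivative quantizes to a commutator with $\Delta$, up to a small error. So we need neither a propagator nor $h$-dependent symbol classes.
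\item \textit{The semiclassical trace formula.} Only an upper bound is required, and it follows from Plancherel's theorem and one integration by parts.
\end{enumerate}

Section \ref{sec:SA} deals with (2) and (3) and holds on any closed manifold. Section \ref{sec:geo} deals with (1) and does not depend on Section \ref{sec:SA}. The two are combined in Section \ref{sec:proof}. Apart from textbook facts about elliptic and pseudodifferential operators, everything used is proved below.

\subsection*{A note on earlier work}
The rate $T^{-1/2}$ is not new. It goes back to Ratner's central limit theorem \cite{R}, which was the input in \cite{Ze2}. To our knowledge the proof in Section \ref{sec:geo} is new, but its two components are borrowed.

The differential inequality is that of Mourre \cite{M}, in the form known as the method of the weakly conjugate operator; see Richard \cite{Ri}. That method usually assumes that the second commutator is dominated by the first. This fails here, since $[Q,L]$ has order three, and we compensate with an $H^2$ estimate. Mourre theory has been applied to horocycle flows by Tiedra de Aldecoa \cite{T}. The positivity of $L$ is a form of the Pestov identity, for which we follow Paternain, Salo, and Uhlmann \cite{PSU}. It expresses the monotonicity of $\la J,J'\ra$ along Jacobi fields, used as a Lyapunov function by Lewowicz \cite{Le}.

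Resolvent bounds uniform in the viscosity were proved with anisotropic Sobolev spaces by Dyatlov and Zworski \cite{DZ} and by Tao and Zworski \cite{TZ}. Recently, F. Rodriguez Hertz, J. Rodriguez Hertz, and Wu \cite{RRW} combined a Pestov type identity with heat regularization. They show that the singular set of a closed nonpositively curved surface of negative Euler characteristic is null, and then obtain ergodicity from Pesin's theorem.

The device in (2) is the familiar one behind the invariance of semiclassical measures; compare also Anantharaman \cite{A} on graphs. Lemma \ref{lem:morawetz} is a weighted form of an estimate in Sogge \cite[(4.1)]{So}, proved here with a Morawetz multiplier.

\section{Semiclassical analysis}\label{sec:SA}
In this section we bound matrix elements on the space $\mathcal H_h=\mathrm{span}\{u_j:j\in I_h\}$. We take $0<h\le1$ and write $\|\cdot\|$ for $L^2$ norms and operator norms. Note that
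\begin{equation}\label{eq:quasi}
\|(h^2\Delta-1)u\|\le h\|u\|\quad\text{and}\quad\|h\nabla u\|\le2\|u\|\quad\text{for }u\in\mathcal H_h.
\end{equation}
From Weyl's law we use only the crude bound $\#I_h\le Ch^{-n}$.

\subsection{Quantization}
Choose real cutoffs $\chi_k$, supported in the charts, with $\sum_k\chi_k^2=1$. Let
$$\Op_h(a)=\sum_k\chi_k\,a(x,hD)\,\chi_k,$$
where $a(x,hD)$ is the left quantization in the $k$-th chart. Thus $\Op_h(1)=\mathrm{Id}$. We need the following standard consequences of the symbol calculus \cite[Chapters 4, 9, and 14]{Zw}. For some $N\ge2$, all $b$ with $(1+H)b\in S(\M)$, and all smooth $c$ supported in $\mathcal E=\{1/2\le|\xi|_x\le3/2\}$,
\begin{gather}
h\|\Op_h(b)\|+\big\|\Op_h((H-1)b)-\Op_h(b)(h^2\Delta-1)\big\|\le Ch\,|(1+H)b|_{N-1},\label{eq:product}\\
\big\|\tfrac ih[h^2\Delta,\Op_h(c)]-\Op_h(X_Hc)\big\|\le Ch\,|c|_N.\label{eq:commutator}
\end{gather}
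Other usual quantizations, such as the Weyl quantization in \cite{Han}, differ from ours by $O(h|a|_N)$ in norm if $N$ is large enough. The difference contributes $O(h|a|_N^2)$ to the variance, so the choice does not affect \eqref{eq:var}.

\begin{lemma}\label{lem:null}
Let $j\in I_h$.
\begin{enumerate}
\item If $q\in S(\M)$ vanishes on $S^*\M$, then $\|\Op_h(q)u_j\|\le Ch|q|_N$.
\item If $c$ is smooth and supported in $\mathcal E$, then $|\la\Op_h(X_Hc)u_j,u_j\ra|\le Ch|c|_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, $q=(H-1)b$ with $|(1+H)b|_{N-1}\le C|q|_N$. So (1) follows from \eqref{eq:product} and \eqref{eq:quasi}. Part (2) follows from \eqref{eq:commutator}, because $\la[\Delta,A]u_j,u_j\ra=0$ for $A=\Op_h(c)$.
\end{proof}

\subsection{Mass near a point}
The next lemma says that a ball of radius $r\gg h$ carries at most a fraction $O(r)$ of the mass of any $u\in\mathcal H_h$.

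\begin{lemma}\label{lem:morawetz}
There is $\eta_0\in(0,1/2)$ such that for $h/\eta_0\le r\le1$, $x\in\M$, and $u\in\mathcal H_h$,
$$\int_\M\left(1+\frac{d(x,y)^2}{r^2}\right)^{-3/2}|u(y)|^2\,d\Vol(y)\le Cr\|u\|^2.$$
\end{lemma}

\begin{proof}
Since $\mathcal H_h$ is closed under conjugation, we may take $u$ real with $\|u\|=1$. Fix a smooth $\theta$ with $\theta(t)=t$ near $0$, $\theta(t)>0$ for $t>0$, and $\theta$ constant for $t\ge(\mathrm{inj}(\M)/2)^2$. With $d=d(x,\cdot)$, set
$$\varrho=\big(r^2+\theta(d^2)\big)^{1/2}\quad\text{and}\quad w=r^2\varrho^{-3}\le r^{-1}.$$
Then $\varrho$ is smooth and comparable to $r+d$, and $|\nabla^k\varrho|\le C_k\varrho^{1-k}$. It suffices to show that $\int wu^2\le C$. Near $x$ we have $\Hess(d^2/2)=g+O(d^2)$ and $|\nabla\varrho|^2=1-r^2\varrho^{-2}$, so
$$\Hess\varrho=\varrho^{-1}\big(\Hess(d^2/2)-\nabla\varrho\otimes\nabla\varrho\big)\ge(w-C)g.$$
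Away from $x$, both $\Hess\varrho$ and $w$ are bounded, so the lower bound holds on all of $\M$.

The operator $Z=\nabla\varrho\cdot\nabla-\frac12\Delta\varrho$ is antisymmetric, and $h\|Zu\|\le C$. Integration by parts gives Rellich's identity
$$\int\Hess\varrho\,(h\nabla u,h\nabla u)-\frac{h^2}4\int(\Delta^2\varrho)u^2=\la h^2\Delta u,Zu\ra=\la(h^2\Delta-1)u,Zu\ra,$$
whose right-hand side is bounded by \eqref{eq:quasi}. Another integration by parts gives
$$\int wu^2=\int w|h\nabla u|^2+\frac{h^2}2\int(\Delta w)u^2-\la(h^2\Delta-1)u,wu\ra,$$
where the last term is at most $h/r\le1$ in absolute value. Since $|\Delta^2\varrho|+|\Delta w|\le Cr^{-2}w$, the two identities and the Hessian bound yield
$$\int wu^2\le C+C(h/r)^2\int wu^2.$$
For small $\eta_0$, the last term is absorbed into the left-hand side.
\end{proof}

\subsection{An upper bound in the spectral window}
Fix $\phi\in C_0^\infty((-1,1))$ with $\phi(0)=1$. For $0<\eta\le\eta_0$, extend $f\in C^\infty(S^*\M)$ to a thin shell by
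$$f^\eta(x,\xi)=\phi\left(\frac{|\xi|_x-1}{\eta}\right)f\left(x,\frac\xi{|\xi|_x}\right).$$
This symbol is supported in $\mathcal E$, and
\begin{equation}\label{eq:ext}
|f^\eta|_N\le C\eta^{-N}\|f\|_{C^N},\qquad X_Hf^\eta=2|\xi|_x(Xf)^\eta.
\end{equation}

\begin{prop}\label{prop:window}
For $h\le\eta\le\eta_0$ and $f\in C^\infty(S^*\M)$,
$$h^{n-1}\sum_{j\in I_h}\|\Op_h(f^\eta)u_j\|^2\le C\|f\|_{L^2(S^*\M)}^2+C\eta^2\|f\|_{C^2}^2.$$
\end{prop}

\begin{proof}
It is enough to treat one term $A=\chi_kf^\eta(x,hD)\chi_k$. In the chart,
$$Au(x)=\chi_k(x)\int K(x,x-y)(\chi_ku)(y)\,dy,\qquad K(x,z)=\frac1{(2\pi h)^n}\int e^{iz\cdot\xi/h}f^\eta(x,\xi)\,d\xi.$$
Put $r=h/\eta$ and $\tilde f=(1-\eta^2\sum_i\partial_{\xi_i}^2)f^\eta$. By Plancherel's theorem,
$$\int\left(1+\frac{|z|^2}{r^2}\right)^2|K(x,z)|^2\,dz=\frac1{(2\pi h)^n}\int|\tilde f(x,\xi)|^2\,d\xi.$$
The Cauchy--Schwarz inequality and Lemma \ref{lem:morawetz} now give
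$$\sum_{j\in I_h}|Au_j(x)|^2=\sup_{u\in\mathcal H_h,\ \|u\|=1}|Au(x)|^2\le Crh^{-n}\chi_k(x)^2\int|\tilde f(x,\xi)|^2\,d\xi.$$
The function $\tilde f$ vanishes unless $\big||\xi|_x-1\big|<\eta$, and there it is at most $C|f(x,\xi/|\xi|_x)|+C\eta\|f\|_{C^2}$ in absolute value. Integrating in $x$ and using $r\eta=h$ finishes the proof.
\end{proof}

\section{Geodesic flows in negatively curved manifolds}\label{sec:geo}
In this section we prove the rate of ergodicity. The manifold $\M$ is negatively curved, all functions on $S^*\M$ are real, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(S^*\M,\mu_1)$. Since $G_t$ preserves $\mu_1$, we have $X^*=-X$.

\subsection{A positive commutator}
Identify covectors with vectors. The tangent space of $S^*\M$ at $(x,\xi)$ is the sum of $\R X$, a horizontal copy of $\xi^\perp$, and a vertical copy of $\xi^\perp$. The gradient for the Sasaki metric splits accordingly as $\nabla u=(Xu,\gh u,\gv u)$. Let $R$ be the symmetric operator $J\mapsto\mathrm{Riem}(J,\xi)\xi$ on $\xi^\perp$. By compactness, $-R\ge c>0$. Define
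$$Q=\tfrac12\left(\gh^*\gv+\gv^*\gh\right)\quad\text{and}\quad L=[Q,X]-X^2.$$
Both are symmetric differential operators of order two.

\begin{lemma}\label{lem:L}
For $u\in C^\infty(S^*\M)$,
$$\la Lu,u\ra=\|Xu\|^2+\|\gh u\|^2-\la R\gv u,\gv u\ra.$$
\end{lemma}

\begin{proof}
The differential of $G_t$ sends the vector with horizontal and vertical parts $(J(0),J'(0))$ to $(J(t),J'(t))$, where $J$ is the normal Jacobi field, $J''=-RJ$. Hence the derivative of $u\circ G_t$ along this vector is
$$(\gh u)\circ G_t\cdot J(t)+(\gv u)\circ G_t\cdot J'(t).$$
Differentiate at $t=0$ and compare the coefficients of $J(0)$ and $J'(0)$. This gives the standard formulas (cf. \cite[Lemma 2.1]{PSU})
$$\gh Xu=X\gh u-R\gv u,\qquad\gv Xu=X\gv u+\gh u,$$
where $X$ acts on sections by covariant differentiation along geodesics. Therefore
$$\la[Q,X]u,u\ra=2\la QXu,u\ra=\la\gh Xu,\gv u\ra+\la\gv Xu,\gh u\ra=\|\gh u\|^2-\la R\gv u,\gv u\ra,$$
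because the remaining terms add up to $\int X(\gh u\cdot\gv u)\,d\mu_1=0$. Finally, $-\la X^2u,u\ra=\|Xu\|^2$.
\end{proof}

So $L$ is elliptic and nonnegative. As $S^*\M$ is connected, the kernel of $L$ consists of the constants. On functions of mean zero, the norm $\|u\|_s=\|L^{s/2}u\|$ is therefore equivalent to the $H^s$ norm.

\subsection{A differential inequality}
Let $f$ be smooth with $\mu_1(f)=0$, and let $0<\ve,\lambda\le1$. By the Lax--Milgram lemma and elliptic regularity, the operators $\ve L+\lambda\mp X$ are isomorphisms from $H^2$ to $L^2$. Thus the adjoint pair of equations
\begin{equation}\label{eq:uv}
(\ve L+\lambda-X)u=f,\qquad(\ve L+\lambda+X)v=f
\end{equation}
has unique solutions. They are smooth, have mean zero, and are differentiable in $\ve$ with values in $H^2$.

\begin{prop}\label{prop:mourre}
For $0<s\le1$ we have $\lambda\|u\|^2\le C_s\|f\|_s^2$, where $C_s$ is independent of $\ve$, $\lambda$, and $f$.
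\end{prop}

\begin{proof}
Normalize $\|f\|_s=1$, fix $\lambda$, and put $F(\ve)=1+\la f,u\ra$. The constants below may depend on $s$ and $\M$ only.

\noindent\textbf{Step 1: bounds in terms of $F$.} Pairing the first equation with $u$ gives
\begin{equation}\label{eq:energy}
F=1+\ve\|u\|_1^2+\lambda\|u\|^2,
\end{equation}
so it suffices to bound $F$. Squaring the same equation gives
$$\|(\ve L+\lambda)u\|^2+\|Xu\|^2=\|f\|^2+\ve\la[L,X]u,u\ra\le C+C\ve\|u\|_1^2\le CF,$$
since $[L,X]$ has order two. Using $L\ge0$ and $\|u\|_{2-s}\le\|u\|_1^s\|u\|_2^{1-s}$, we obtain
\begin{equation}\label{eq:bounds}
\|Xu\|+\ve^{1/2}\|u\|_1+\ve\|u\|_2+\ve^{1-s/2}\|u\|_{2-s}\le CF^{1/2}.
\end{equation}
The same bounds hold for $v$, because $\la f,v\ra=\la(\ve L+\lambda-X)u,v\ra=\la u,f\ra$.

\noindent\textbf{Step 2: the derivative of $F$.} Differentiating \eqref{eq:uv} in $\ve$ gives $(\ve L+\lambda-X)\partial_\ve u=-Lu$. Pair this with $v$ and use $L=QX-XQ-X^2$:
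$$-F'=\la v,Lu\ra=\la Qv,Xu\ra+\la Xv,Qu\ra+\la Xv,Xu\ra.$$
In the first two terms, substitute $Xu=(\ve L+\lambda)u-f$ and $Xv=f-(\ve L+\lambda)v$. The terms containing $\lambda$ cancel, and we are left with
$$-F'=\ve\la v,[Q,L]u\ra+\la f,Q(u-v)\ra+\la Xv,Xu\ra.$$
Now $[Q,L]$ has order three and so maps $H^2$ to $H^{-1}$, while $Q$ maps $H^{2-s}$ to $H^{-s}$. By \eqref{eq:bounds} and $F\ge1$,
\begin{align*}
|F'|&\le C\ve\|v\|_1\|u\|_2+C\big(\|u\|_{2-s}+\|v\|_{2-s}\big)+\|Xv\|\|Xu\|\\
&\le C\big(\ve^{-1/2}+\ve^{s/2-1}+1\big)F.
\end{align*}

\noindent\textbf{Step 3: integration.} The coefficient of $F$ is integrable on $(0,1)$ since $s>0$. Hence $F(\ve)\le CF(1)$ for all $\ve\in(0,1]$. At $\ve=1$, \eqref{eq:energy} gives $\|u\|_1^2\le\la f,u\ra\le\|f\|_{-1}\|u\|_1$. Therefore $F(1)\le1+\|f\|_{-1}^2\le C$.
\end{proof}

\subsection{Rate of ergodicity}
Write $\Av_Tf=T^{-1}\int_0^Tf\circ G_t\,dt$.

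\begin{thm}\label{thm:rate}
Let $0<s\le1$, $T\ge1$, and $f\in C^\infty(S^*\M)$ with $\mu_1(f)=0$. Then
$$\|\Av_Tf\|\le C_sT^{-1/2}\|f\|_{H^s(S^*\M)}.$$
\end{thm}

\begin{proof}
Let $u$ solve \eqref{eq:uv} with $\lambda=1/T$, so that $\|u\|\le C_sT^{1/2}\|f\|_s$ for every $\ve$. Averaging the equation gives
$$p:=\Av_Tf=\ve\Av_TLu+T^{-1}\big(\Av_Tu-u\circ G_T+u\big).$$
Pairing with $p$, we get
$$\|p\|^2\le\ve\|u\|\,\|L\Av_T^*p\|+3T^{-1}\|u\|\,\|p\|.$$
The function $\Av_T^*p=T^{-1}\int_0^Tp\circ G_{-t}\,dt$ is smooth and does not depend on $\ve$. Insert the bound on $\|u\|$ and let $\ve\to0$.
\end{proof}

The theorem extends to complex $f$ by taking real and imaginary parts.

\section{Small scale quantum ergodicity: Proofs of Theorems \ref{thm:main} and \ref{thm:var}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:var}}
Let $m=N+1$, $T\ge1$, and $h\le\eta\le\eta_0$. On $S^*\M$, define
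$$f=a-\mu_1(a),\qquad p=\Av_Tf,\qquad b=\int_0^T\left(1-\frac tT\right)f\circ G_t\,dt.$$
Integration by parts in $t$ shows that $Xb=p-f$. Composition with $G_t$ is bounded on $C^m(S^*\M)$ uniformly for $0\le t\le1$. Iterating this bound, we find $\Lambda>0$, depending only on $\M$ and $m$, such that
$$\|p\|_{C^m}+\|b\|_{C^m}\le Ce^{\Lambda T}|a|_m.$$
By \eqref{eq:ext}, the symbol
$$q=a-\mu_1(a)-p^\eta+\tfrac12X_Hb^\eta$$
vanishes on $S^*\M$, and $|q|_N+|b^\eta|_N\le C\eta^{-N}e^{\Lambda T}|a|_m$. Lemma \ref{lem:null}, applied to $q$ and to $c=b^\eta$, gives
$$\Big|\la\Op_h(a)u_j,u_j\ra-\mu_1(a)\Big|\le\|\Op_h(p^\eta)u_j\|+Ch\eta^{-N}e^{\Lambda T}|a|_m\quad\text{for }j\in I_h.$$
We square and sum over $j$, using Proposition \ref{prop:window} and $\#I_h\le Ch^{-n}$:
$$V_2(h,a)\le C\|p\|_{L^2(S^*\M)}^2+C\big(\eta^2+h\eta^{-2N}\big)e^{2\Lambda T}|a|_m^2.$$
By Theorem \ref{thm:rate}, the first term is at most $C_sT^{-1}\|a\|_{H^s(S^*\M)}^2$. Now choose
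$$\kappa=\frac1{2N+2},\qquad\eta=h^\kappa,\qquad T=\frac{\kappa|\log h|}{2\Lambda},$$
which is allowed for small $h$. Then $\eta^2=h\eta^{-2N}=h^{2\kappa}$ and $e^{2\Lambda T}=h^{-\kappa}$, and \eqref{eq:var} follows.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Let $a\in S_{\delta(h)}(\M)$ with $\delta(h)=|\log h|^{-\alpha}$. The last term in \eqref{eq:var} is $O(h^{\kappa/2})$. On $S^*\M$,
\begin{equation}\label{eq:interp}
\|a\|_{H^s}\le C\|a\|_{L^2}^{1-s}\|a\|_{H^1}^s\le C\delta(h)^{-s}.
\end{equation}
Hence $V_2(h,a)=O(|\log h|^{2\alpha s-1})$ for every $s\in(0,1]$. If $\alpha=0$, this is the claim with $\beta=1$. If $\alpha>0$ and $\beta<1$, take $s$ so small that $2\alpha s\le1-\beta$.\qed

\subsection{Proof of Corollary \ref{cor:loc}}
The support condition improves both $\|a\|_{L^2}$ and $\|a\|_{H^1}$ in \eqref{eq:interp} by the factor $\delta(h)^{d/2}$. Thus
$$V_2(h,a)\le C_s\frac{\delta(h)^{d-2s}}{|\log h|}=C_s\,\delta(h)^{2d}|\log h|^{\alpha(d+2s)-1}.$$
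Choose $s\in(0,1]$ with $\alpha(d+2s)\le1-\beta$.\qed

\end{document}
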